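\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title{The Newtonian limit for Oldroyd fluids,\\ uniformly up to the Maxwell case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
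\maketitle

\begin{abstract}
We consider incompressible fluids of Oldroyd type in $\R^N$, $N=2,3$, as the Weissenberg number $\ep$ tends to zero. For large ill-prepared data of finite regularity we prove convergence to the Navier--Stokes flow, uniformly with respect to the solvent viscosity. Maxwell fluids, which have no solvent viscosity, are included for every slip parameter $a\in[-1,1]$. In dimension two this gives global regular Maxwell flows for large data and small $\ep$. In critical Besov spaces we remove the smallness condition on the coupling parameter and obtain an explicit error bound, which gives the optimal rate $\ep$ for smoother data. Initial stresses of size $1/\ep$ are allowed, and they change the initial velocity of the limiting flow.
\end{abstract}

\section{Introduction, main results and notations}

In dimensionless variables, the velocity $u$, the pressure $\pi$ and the symmetric elastic stress $\tau$ of an incompressible fluid of Oldroyd type in $\R^N$ satisfy
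\begin{equation}\label{O}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-(1-\omega)\Delta u+\nabla\pi=f+\dv\tau,\qquad \dv u=0,\\
&\ep\bigl(\partial_t\tau+u\cdot\nabla\tau+g(\nabla u,\tau)\bigr)+\tau=2\omega\DD[u],\\
&(u,\tau)_{|t=0}=(u_0,\tau_0).
\end{aligned}\right.
\end{equation}
Here $(\nabla u)_{ik}=\partial_ku_i$, $\DD[u]=\frac12(\nabla u+\nabla u^T)$, and the objective derivative with parameter $a\in[-1,1]$ is given by
\[
g(L,\tau)=\tfrac{1-a}2(\tau L+L^T\tau)-\tfrac{1+a}2(L\tau+\tau L^T).
\]
The Weissenberg number is $\ep>0$ and the coupling parameter is $\omega\in(0,1]$. We write $\nu=1-\omega$ for the solvent viscosity and $\mu=\nu\ep$ for the retardation time. The case $\omega=1$ is that of Maxwell fluids. The Reynolds number has been set to $1$, which amounts to a dilation of $x$ and $u$. For $\ep=0$ one finds the Navier--Stokes system
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla\pi=f,\qquad \dv v=0 .
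\end{equation}

Molinet and Talhouk \cite{MT} justified this limit for large ill-prepared data. They assume $\omega\le1-\delta$ in $H^s$, $s>N/2$, and $\omega$ small in critical Besov spaces. Bresch and Prange \cite{BP} studied the limit for weak solutions of the corotational system and of related models. For fixed $\ep$, small data and any $\omega<1$, global existence in critical spaces is due to Zi, Fang and Zhang \cite{ZFZ}, after Chemin and Masmoudi \cite{CM} for small $\omega$.

When $\omega=1$, the term $g(\nabla u,\tau)$ costs one derivative in the usual energy estimate. For the local theory of such fluids see \cite{JRS,RHN}, and \cite{Bo} for a compressible upper-convected model. Zi \cite{Zi} treated the limit $\nu\to0$ at fixed $\ep$ with analytic data. Recently Guan and Hu \cite{GH} proved the Newtonian limit of the compressible upper-convected Maxwell model for small analytic data, with rate $\sqrt\ep$. Results in finite regularity are available for relaxation models which do not contain $g$, see \cite{BNP,PR,Sch,Yo}. In particular \cite{Sch} states the rate $\ep$ for such a model.

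We prove the Newtonian limit for the full system \eqref{O}, for large data of finite regularity, uniformly in $\omega\in(0,1]$. We know of no earlier result of this kind for $\omega=1$, nor of a result at critical regularity without smallness of $\omega$.

\subsection{Function spaces and notations}

Throughout, $N\in\{2,3\}$, velocities are divergence free and stresses are symmetric. The momentum equation is understood after application of the Leray projector $\PP$, so we may assume $f=\PP f$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ is the norm of $L^\infty$. A prime denotes a time derivative. For $0<T\le\infty$ we write $L^r_TX=L^r(0,T;X)$, and $C_TX$ for the bounded continuous functions from $[0,T]\cap\R$ to $X$. The force is extended by zero beyond $T$.

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley operators, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $S_j=\sum_{k\le j}\Delta_k$ and $\tilde\Delta_j=\sum_{|k-j|\le2}\Delta_k$. The space $B^s=\dot B^s_{2,1}$ has the norm $\sum_j2^{js}\|\Delta_j\phi\|$. We recall from \cite{BCD} that $B^{N/2-1}\subset L^N$, that $B^{N/2}\subset L^\infty$, and that
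\[
\|\phi\psi\|_{B^s}\lesssim\|\phi\|_\infty\|\psi\|_{B^s}+\|\psi\|_\infty\|\phi\|_{B^s}\qquad(s>0).
\]
For a symmetric matrix $\sigma$ with extreme eigenvalues $\sigma_{\min}$ and $\sigma_{\max}$ we set
\[
m(\sigma)=1+\tfrac{1+a}2\,\sigma_{\min}-\tfrac{1-a}2\,\sigma_{\max}.
\]
The function $m$ is concave and Lipschitz, and $m(0)=1$.

\subsection{Main results}

\begin{theorem}\label{thH}
Let $s>N/2$, $0<T\le\infty$, $u_0,\tau_0\in H^s$ and $f\in L^2_TH^{s-1}$. Let $v$ solve \eqref{NS} with $v(0)=u_0$, $v\in C_TH^s$ and $\nabla v\in L^2_TH^s$. Consider one of the following situations:
\begin{enumerate}
\item[(i)] $I_\ep=(0,1]$, $\ s>N/2+1$ and $f\in L^2_TH^s$;
\item[(ii)] $I_\ep=(0,1-\ep^k]$ with $k\ge1$, $\ s>\frac N2+\frac{k-1}{k+1}$ and $f\in L^2_TH^s$;
\item[(iii)] $I_\ep=(0,1-\delta]$ with $0<\delta<1$.
\end{enumerate}
Then there is $\ep_0>0$ such that, for $\ep<\ep_0$ and all $\omega\in I_\ep$, system \eqref{O} has a unique solution $(u,\tau)\in C_TH^s$ with $\sqrt\nu\,\nabla u\in L^2_TH^s$. As $\ep\to0$, uniformly in $\omega\in I_\ep$,
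\begin{equation}\label{convH}
\|u-v\|_{L^\infty_TH^s}+\sqrt\nu\,\|\nabla(u-v)\|_{L^2_TH^s}
+\|\tau-2\omega\DD[v]\|_{L^2_TH^s}+\sqrt\ep\,\|\tau\|_{L^\infty_TH^s}\longrightarrow0 .
\end{equation}
\end{theorem}

Case (iii) is the convergence result of \cite[Theorem 1.1]{MT}. Case (ii) with $k=1$ replaces its condition $1-\omega\ge\delta$ by $1-\omega\ge\ep$ for the same initial data. Case (i) removes the condition. When $N=2$ and $f=0$, the assumptions on $v$ classically hold with $T=\infty$, whence the following consequence.

\begin{cor}
Let $N=2$, $f=0$, $s>2$ and $u_0,\tau_0\in H^s$. There is $\ep_0>0$ such that \eqref{O} has a global solution in $H^s$ for all $\ep<\ep_0$ and all $\omega\in(0,1]$. Moreover \eqref{convH} holds with $T=\infty$.
\end{cor}

Our second theorem is quantitative. Its constants do not depend on $\ep$, $\omega$, $a$ or $T$, and the data may depend on these parameters.

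\begin{theorem}\label{thB}
For all $M>0$ and $0<\delta<1$ there are $c_0,C_0>0$ with the following property. Let $\ep>0$, $\omega\in(0,1]$, $0<T\le\infty$, and let $v\in C_TB^{N/2-1}$ solve \eqref{NS}. Suppose that
\[
\|u_0\|_{B^{N/2-1}}+\|\ep\tau_0\|_{B^{N/2}}+\|f\|_{L^1_TB^{N/2-1}}+\|v\|_{L^\infty_TB^{N/2-1}}+\|v\|_{L^1_TB^{N/2+1}}\le M,
\]
and that
\begin{equation}\label{alt}
\text{either}\quad\omega\le1-\delta\quad\text{or}\quad\inf_xm(\ep\tau_0(x))\ge\delta .
\end{equation}
Suppose also that $\cR\le c_0$, where
\begin{align*}
\cR={}&\|v(0)-u_0-\ep\PP\dv\tau_0\|_{B^{N/2-1}}
+\sum_j\frac{\ep\,2^{j(N/2+1)}}{1+\mu4^j}\bigl(\|\Delta_ju_0\|+\|\Delta_jf\|_{L^1_TL^2}\bigr)\\
&+\sum_j2^{jN/2}\min(1,\ep4^j)\Bigl(1+\frac{\sqrt\ep\,2^j}{1+\mu4^j}\Bigr)\|\Delta_j(\ep\tau_0)\|.
\end{align*}
Then \eqref{O} has a unique solution such that $u\in C_TB^{N/2-1}\cap L^1_TB^{N/2+1}$, $\tau\in C_TB^{N/2}$ and, if $\omega=1$, $(u,\tau)\in C_TB^{N/2+1}$. It satisfies
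\begin{equation}\label{err}
\begin{aligned}
&\|u-v+\ep e^{-t/\ep}\PP\dv\tau_0\|_{L^\infty_TB^{N/2-1}}+\|u-v\|_{L^1_TB^{N/2+1}}\\
&\quad+\ep\|\tau-e^{-t/\ep}\tau_0\|_{L^\infty_TB^{N/2}}
+\|\tau-2\omega\DD[v]-e^{-t/\ep}\tau_0\|_{L^1_TB^{N/2}}\le C_0\cR .
\end{aligned}
\end{equation}
\end{theorem}

\begin{cor}\label{corB}
Fix $u_0\in B^{N/2-1}$, $\Sigma\in B^{N/2}$, $f\in L^1_TB^{N/2-1}$ and a solution $v\in C_TB^{N/2-1}\cap L^1_TB^{N/2+1}$ of \eqref{NS}. In each case below Theorem \ref{thB} applies for small $\ep$, uniformly in the stated range of $\omega$.
\begin{enumerate}
\item[(a)] Let $\tau_0=\Sigma$, $v(0)=u_0$ and $\omega\le1-\delta$. Then $\cR\to0$. If also $u_0\in B^{N/2-1+r}$ and $f\in L^1_TB^{N/2-1+r}$ with $0<r\le2$, then $\cR=O(\ep^{r/2})$.
\item[(b)] Let $\tau_0=\Sigma$, $v(0)=u_0$ and $\omega\le1$. If also $u_0,\Sigma\in B^{N/2+1}$ and $f\in L^1_TB^{N/2+1}$, then $\cR=O(\ep)$. This rate is optimal: for $f=0$, $\Sigma=0$ and fixed $\omega$,
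\begin{equation}\label{low}
\liminf_{\ep\to0}\ \ep^{-1}\|u-v\|_{L^\infty_TB^{N/2-1}}\ge\omega(1-e^{-1})\|\Delta u_0\|_{B^{N/2-1}} .
\end{equation}
\item[(c)] Let $\tau_0=\Sigma/\ep$ and $v(0)=u_0+\PP\dv\Sigma$. Then $\cR\to0$ for $\omega\le1-\delta$. Under the regularity assumptions of (b), and if $\inf_xm(\Sigma)>0$, one has $\cR=O(\sqrt\ep)$ for $\omega\le1$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (a) removes the smallness of $\omega$ from \cite[Theorem 1.2]{MT}. That statement displays $\ep^{1/2}\tau$ in $L^\infty_TB^{N/2}$, but its proof estimates $\ep\tau$, as we do.
\end{rem}

\begin{rem}
For $\omega=1$, the inequality $m(\ep\tau)>0$ is the classical condition which excludes Hadamard instability, see \cite{JRS}. If moreover $a=1$, it says that the conformation tensor $\mathrm{Id}+\ep\tau$ is positive definite. No smallness of $\Sigma$ is required in (c).
\end{rem}

\subsection{Sketch of the proofs}

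A scaling reduces the problem to $\ep=1$. Drop the transport terms and the force, and freeze the stress in $g$ at a value $\sigma$. Then $w=u+\PP\dv\tau$ satisfies
\[
\partial_tu+(1-\nu\Delta)u=w,\qquad \partial_tw+K_\sigma u=0 .
\]
Here $K_\sigma$ is a symmetric operator of order two, positive when $m(\sigma)>0$. A single Lyapunov functional describes this damped wave system at all frequencies and for all $\nu\in[0,1]$.

This only controls $\PP\dv\tau$, and integrating the equation of $\tau$ would lose a derivative. We therefore introduce a displacement $\eta$ by $\partial_t\eta+\eta=u$. Up to a damped remainder, $\tau$ is a linear function of $\nabla\eta$. In turn, $\nabla\eta$ is recovered from $\PP\dv\tau$ by ellipticity.

The resulting estimate shows that the solution stays concentrated at frequencies much smaller than $\ep^{-1/2}$, in the original variables. There $u+\ep\PP\dv\tau$ solves \eqref{NS} up to a small error, and the stability of $v$ closes the argument.

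Several ingredients are borrowed. The second-order structure of Maxwell fluids is classical \cite{JRS,RHN}. Dyadic Lyapunov functionals come from Danchin \cite{Da}, and were applied to $(u,\PP\dv\tau)$ in \cite{ZFZ}. The unknown $w$ is an effective velocity in the spirit of \cite{Ha}. Frequency thresholds depending on the relaxation time are used in \cite{MT,CD}.

\section{Proof of Theorem \ref{thH}}

Until Section \ref{secM} we assume $\nu>0$. No constant will depend on $\nu$. We start from the following result of \cite{CM}, in the form used in \cite[Theorem 2.1]{MT}.

\begin{theorem}\label{CMH}
Let $0<\omega<1$, $s>N/2$, $u_0,\tau_0\in H^s$ and $f\in L^2_{\rm loc}H^{s-1}$. Then \eqref{O} has a unique maximal solution $(u,\tau)\in C([0,T^*);H^s)$ with $u\in L^2_{\rm loc}([0,T^*);H^{s+1})$. If $T^*<\infty$, its $H^s$ norm is unbounded.
\end{theorem}

The functions
\begin{equation}\label{scal}
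\bigl(\sqrt\ep\,u,\ \ep\tau,\ \ep^{3/2}f,\ \sqrt\ep\,v\bigr)(\ep t,\sqrt\ep\,x)
\end{equation}
solve \eqref{O} with $\ep=1$, and \eqref{NS}. We call them the rescaled variables. In these variables, put
\[
U=\Delta_ju,\qquad\Theta=\Delta_j\tau,\qquad b=b_j:=S_{j-6}u,\qquad\sigma=\sigma_j:=S_{j-6}\tau .
\]
With $\partial_b=\partial_t+b\cdot\nabla$ and $\cD=\PP\partial_b$, we have
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\cD U-\nu\Delta U=\PP\dv\Theta+F,\qquad\dv U=\dv b=0,\\
&\partial_b\Theta+\Theta=2\omega\DD[U]-g(\nabla U,\sigma)+G .
\end{aligned}\right.
\end{equation}
These equations define $F=F_j$ and $G=G_j$.

\begin{lemma}\label{para}
For all $j$,
\begin{align}
\|F_j-\Delta_jf\|&\lesssim\|u\|_{B^{N/2+1}}\sum_{k\ge j-5}2^{j-k}\|\Delta_ku\|,\label{Fj}\\
\|G_j\|&\lesssim\|u\|_{B^{N/2+1}}\sum_{k\ge j-5}2^{j-k}\|\Delta_k\tau\|+\|\nabla\sigma_j\|_\infty\|\tilde\Delta_ju\|,\label{Gj}\\
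\|\partial_{b_j}\sigma_j\|_\infty&\lesssim\|\tau\|_\infty+\|\nabla u\|_\infty(1+\|\tau\|_\infty).\label{sj}
\end{align}
\end{lemma}

\begin{proof}
Write $\phi^\flat=S_{j-6}\phi$. By inspection of the spectra,
\[
\Delta_j(\phi\psi)-\phi^\flat\Delta_j\psi=[\Delta_j,\phi^\flat]\tilde\Delta_j\psi+\Delta_j(\psi^\flat\tilde\Delta_j\phi)
+\sum_{k,l\ge j-5,\ |k-l|\le8}\Delta_j(\Delta_k\phi\,\Delta_l\psi).
\]
Up to constants, the first two terms are bounded in $L^2$ by $2^{-j}\|\nabla\phi^\flat\|_\infty\|\tilde\Delta_j\psi\|$ and $\|\psi^\flat\|_\infty\|\tilde\Delta_j\phi\|$. By Bernstein's inequality, each term of the sum is bounded by $2^{jN/2}\|\Delta_k\phi\|\|\Delta_l\psi\|$. Taking $(\phi,\psi)=(u,\nabla u)$, $(u,\nabla\tau)$ and $(\tau,\nabla u)$, and using $N/2\ge1$, we get \eqref{Fj} and \eqref{Gj}.

For \eqref{sj}, apply $S_{j-6}$ to the equation of $\tau$. If $\chi_j$ is the kernel of $S_{j-6}$, then
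\[
\bigl(S_{j-6}(u\cdot\nabla\tau)-b_j\cdot\nabla\sigma_j\bigr)(x)=\int\nabla\chi_j(x-y)\cdot\bigl(u(y)-b_j(x)\bigr)\tau(y)\,dy .
\]
It remains to use $|u(y)-b_j(x)|\lesssim(|x-y|+2^{-j})\|\nabla u\|_\infty$.
\end{proof}

Call a positive sequence $(\alpha_j)$ \emph{admissible} if $\alpha_j\le\alpha_{j+1}\le C\alpha_j$. By Young's inequality, the map $(x_j)\mapsto(\sum_{k\ge j-5}2^{j-k}x_k)$ is bounded on $\ell^1$ and on $\ell^2$ with any admissible weight.

For a symmetric matrix $\sigma$ we define two linear maps on matrices:
\[
\cB_\sigma L=L+L^T-g(L,\sigma),\qquad \cA_\sigma L=L+\tfrac{1+a}2L\sigma-\tfrac{1-a}2\sigma L .
\]

\begin{lemma}\label{alg}
The map $\cA_\sigma$ is symmetric, and $\cA_\sigma L:L\ge m(\sigma)|L|^2$. If $\sigma\in W^{1,\infty}$ and $\phi\in H^1$ is divergence free, then
\begin{equation}\label{null}
\|\PP\dv\bigl((\cB_\sigma-\cA_\sigma)\nabla\phi\bigr)\|\lesssim\|\nabla\sigma\|_\infty\|\nabla\phi\| .
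\end{equation}
\end{lemma}

\begin{proof}
The maps $L\mapsto L\sigma$ and $L\mapsto\sigma L$ are symmetric and have the same eigenvalues as $\sigma$. This gives the first assertion. Next, $(\cB_\sigma-\cA_\sigma)L=L^T+\frac{1+a}2\sigma L^T-\frac{1-a}2L^T\sigma$. For $L=\nabla\phi$ we have $\dv L^T=0$ and
\[
(\dv(\sigma L^T))_i=\partial_k\sigma_{il}\,\partial_l\phi_k,\qquad
(\dv(L^T\sigma))_i=\partial_i(\sigma_{lk}\partial_k\phi_l)-\partial_i\sigma_{lk}\,\partial_k\phi_l+\partial_k\sigma_{lk}\,\partial_i\phi_l .
\]
The only term containing second derivatives of $\phi$ is a gradient, and $\PP$ removes it.
\end{proof}

\subsection{Estimate on $w=U+\PP\dv\Theta$}

In this subsection and the next, \eqref{lin} is regarded as a linear system. We assume that $U,\Theta$ have their spectra in $\la/2\le|\xi|\le2\la$, and $b,\sigma$ in $|\xi|\le\la/32$. We also assume
\[
\|\sigma\|_\infty\le A,\qquad\|\nabla b\|_\infty+\|\sigma\|_\infty+\|\partial_b\sigma\|_\infty\le V(t).
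\]
Fix $\delta\in(0,1)$, and let $\gamma=\gamma(\delta)\le1$ be a small constant. We suppose that one of the following conditions holds on the whole time interval:
\begin{itemize}
\item[(P)] $\la\le1$ or $\nu\ge\delta$;
\item[(H)] $m(\sigma)\ge\delta$ and $\|\nabla\sigma\|_\infty\le\gamma\min(\la,1+\nu\la^2)$.
\end{itemize}
Constants depend only on $A$ and $\delta$. Set
\[
d=1+\nu\la^2,\qquad p=1+\frac{\la^2}d,\qquad q=\la+\frac{\la^2}d,\qquad\rho=\frac{d\la^2}{(d+\la)^2},
\]
and note that $q/\la\le2p$ and $\la^2/q\simeq\min(\la,d)$. The energy, the dissipation and the sources are
\[
E=p\|U\|+q\|\Theta\|,\qquad I=\la^2\|U\|+q\|\Theta\|,
\]
\[
G^*=\|G\|+\|\nabla\sigma\|_\infty\|U\|,\qquad S=p\|F\|+qG^* .
\]
Finally, let $\Lambda=1-\nu\Delta$, $K_\sigma=-\PP\dv\cA_\sigma\nabla\PP$ and $w=U+\PP\dv\Theta$. The first equation of \eqref{lin} reads
\begin{equation}\label{eqU}
\cD U+\Lambda U=w+F .
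\end{equation}

\begin{lemma}\label{wave}
There is a function $\Phi\simeq d^{-1}\|K_\sigma U\|+(q/\la)\|w\|$ such that $\Phi\lesssim E$ and
\begin{equation}\label{Phi}
\Phi'+c\rho\,\Phi\le C(VE+S).
\end{equation}
\end{lemma}

\begin{proof}
All the $L^2$ functions below have their spectra in $\la/4\le|\xi|\le4\la$. On such functions, the commutator of $\partial_b$ with a smooth homogeneous Fourier multiplier of degree $k$ has norm $O(\la^kV)$, see \cite[Lemma 2.97]{BCD}. Also $[\partial_b,\cA_\sigma]$ has norm $O(V)$. Hence, in operator norm on divergence-free fields,
\begin{equation}\label{comm}
[\cD,K_\sigma]=O(\la^2V),\qquad[\cD,\Delta]=O(\la^2V),\qquad[K_\sigma,\Lambda]=O(\nu\la^3\|\nabla\sigma\|_\infty).
\end{equation}

Put $z=-K_\sigma U$. Apply $\PP\dv$ to the second equation of \eqref{lin} and add the first. Since $\nu+\omega=1$,
\[
\cD w=\PP\dv(\cB_\sigma\nabla U)+F+\PP\dv G+\PP[\partial_b,\PP\dv]\Theta .
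\]
By \eqref{null}, this gives
\[
\cD w=z+H,\qquad\|H\|\lesssim\|F\|+\la(G^*+V\|\Theta\|).
\]
Let $\bar K=-\Delta$ if (P) holds, and $\bar K=K_\sigma$ otherwise. Applying $-K_\sigma$ to \eqref{eqU}, we find
\[
\cD z+\Lambda z+\bar Kw=J:=-K_\sigma F-[\cD,K_\sigma]U+[K_\sigma,\Lambda]U+(\bar K-K_\sigma)w .
\]
Under (P) we have $\la^2\le d/\delta$, so the last term is $O(dV\|w\|)$. Otherwise it vanishes. In both cases,
\begin{equation}\label{JH}
\|J\|+(d+\la)\|H\|\lesssim d\,(VE+S).
\end{equation}

The operator $\bar K$ is symmetric, and
\[
\langle\bar Kw,w\rangle\simeq\la^2\|w\|^2,\qquad\langle\bar Kw,\Lambda w\rangle\gtrsim d\la^2\|w\|^2 .
\]
This is clear under (P). Under (H) it follows, for small $\gamma$, from Lemma \ref{alg} and from
\[
\langle K_\sigma w,-\Delta w\rangle\ge\delta\|\nabla^2w\|^2-C\gamma\la\|\nabla w\|\|\nabla^2w\| .
\]
Define
\[
\cE^2=\|z\|^2+\|z+\Lambda w\|^2+2\langle\bar Kw,w\rangle\simeq\|z\|^2+(d+\la)^2\|w\|^2 .
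\]
Then $\cE\lesssim dE$. Since $\dv b=0$,
\begin{align*}
\tfrac12(\|z\|^2)'&=-\langle\Lambda z,z\rangle-\langle\bar Kw,z\rangle+\langle J,z\rangle,\\
\tfrac12(\|z+\Lambda w\|^2)'&=\langle-\bar Kw+J+\Lambda H+[\cD,\Lambda]w,\ z+\Lambda w\rangle,\\
\langle\bar Kw,w\rangle'&=2\langle\bar Kw,z+H\rangle+\langle[\cD,\bar K]w,w\rangle .
\end{align*}
The terms $\langle\bar Kw,z\rangle$ cancel in the sum. By \eqref{comm} and \eqref{JH},
\[
\tfrac12(\cE^2)'+cd\bigl(\|z\|^2+\la^2\|w\|^2\bigr)\le Cd\,(VE+S)\,\cE .
\]
The second term on the left dominates $c\rho\cE^2$. Thus $\Phi=\cE/d$ satisfies \eqref{Phi}.
\end{proof}

\subsection{Estimate on the whole stress}

Let $b\in L^1_tW^{1,\infty}$ and $U\in L^1_tH^1$ be divergence free. We define the displacement $\eta\in C_tH^1$ as the solution of the linear transport problem
\begin{equation}\label{eta}
\cD\eta+\eta=U,\qquad\dv\eta=0,\qquad\eta(0)=0 .
\end{equation}
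Then $\partial_b\eta+\eta=U+\nabla\Delta^{-1}\operatorname{tr}(\nabla b\nabla\eta)$, and therefore
\begin{equation}\label{eta2}
\|\eta\|'+\|\eta\|\le\|U\|,\qquad\|(\partial_b+1)\nabla\eta-\nabla U\|\lesssim\|\nabla b\|_\infty\|\nabla\eta\| .
\end{equation}
No spectral localization of $\eta$ will be used.

\begin{prop}\label{main}
Under the assumptions of the previous subsection,
\begin{equation}\label{L1}
\sup_{[0,t]}E+\int_0^tI\le Ce^{C\int_0^tV}\Bigl(E(0)+\int_0^tS\Bigr).
\end{equation}
If moreover $\la\ge\kappa>0$, then
\begin{multline}\label{L2}
\sup_{[0,t]}\|(U,\Theta)\|^2+\int_0^t\bigl(d\|U\|^2+\|\Theta\|^2\bigr)\\
\le C_\kappa e^{C_\kappa\int_0^tV^2}\Bigl(\|(U,\Theta)(0)\|^2+\int_0^t\Bigl(\frac{\|F\|}{1+\nu\la}+G^*\Bigr)^2\Bigr).
\end{multline}
\end{prop}

\begin{proof}
We construct a function $\cL$ such that
\begin{equation}\label{Ly}
E\lesssim\cL,\qquad\cL(0)\lesssim E(0),\qquad\cL'+c\bigl(I+\min(1,\la^2)\cL\bigr)\le C(V\cL+S).
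\end{equation}

$\bullet$ \emph{The case $\la\le d/\delta$.} Here $q\simeq\la$, $\rho\simeq\la^2/d$ and $\|w\|\lesssim\Phi$. From \eqref{eqU} and \eqref{lin},
\[
\|U\|'+cd\|U\|\le\|w\|+\|F\|,\qquad\|\Theta\|'+\|\Theta\|\le C\la\|U\|+\|G\| .
\]
Take $\cL=\Phi+c_1\rho\|U\|+c_2\la\|\Theta\|$ with $0<c_2\ll c_1\ll1$. Since $\|U\|\lesssim\|w\|+\la\|\Theta\|$, we have $\cL\simeq E$. The term $c_1\rho\|w\|$ is absorbed by \eqref{Phi}, and $Cc_2\la^2\|U\|$ is absorbed by $cc_1\rho d\|U\|$. As $\min(1,\la^2)E\le2I$, we obtain \eqref{Ly}.

$\bullet$ \emph{The case $\la>d/\delta$.} Condition (P) implies $\la\le d/\delta$, so (H) holds. Now $p\simeq q\simeq\la^2/d$ and $\rho\simeq d$. Lemma \ref{alg} gives $\|K_\sigma U\|\simeq\la^2\|U\|$. Hence
\[
\Phi\simeq q\bigl(\|U\|+\la^{-1}\|\PP\dv\Theta\|\bigr).
\]
Let $\eta$ solve \eqref{eta}, and put
\[
r=\Theta-\cB_\sigma\nabla\eta,\qquad R=\|r\|+d\|\eta\| .
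\]
By Lemma \ref{alg} and the bound $\|\nabla\sigma\|_\infty\le d$,
\[
\delta\|\nabla\eta\|^2\le\langle\cA_\sigma\nabla\eta,\nabla\eta\rangle\le\langle\Theta-r,\nabla\eta\rangle+Cd\|\eta\|\|\nabla\eta\| .
\]
The localization of $\Theta$ gives $|\langle\Theta,\nabla\eta\rangle|=|\langle\PP\dv\Theta,\eta\rangle|\le2\la^{-1}\|\PP\dv\Theta\|\|\nabla\eta\|$. Consequently
\begin{equation}\label{ell}
\|\nabla\eta\|+\|\Theta\|\lesssim\Phi/q+R .
\end{equation}
On the other hand, $(\partial_b+1)\Theta=\cB_\sigma\nabla U-2\nu\DD[U]+G$. By \eqref{eta2}, the term $\cB_\sigma\nabla U$ cancels in the equation of $r$, so that
\[
\|r\|'+\|r\|\lesssim V\|\nabla\eta\|+\nu\la\|U\|+\|G\| .
\]
We use \eqref{eta2}, \eqref{ell}, $\nu\la\le d$ and $q\|U\|\lesssim\Phi$ to get
\[
(qR)'+qR\lesssim d\,\Phi+V(\Phi+qR)+S .
\]
Take $\cL=\Phi+c_1qR$ with $c_1$ small. By \eqref{ell}, $E\lesssim\cL$ and $I+\cL\lesssim d\Phi+qR$. Also $R(0)=\|\Theta(0)\|$. Together with \eqref{Phi}, this proves \eqref{Ly}.

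Inequality \eqref{L1} follows from \eqref{Ly} by Gronwall's lemma. Now let $\la\ge\kappa$, so that $p/q\le C_\kappa(1+\nu\la)^{-1}$, and put $\Psi=\cL/q$. Multiplying \eqref{Ly} by $\cL/q^2$ and using Young's inequality, we get
\[
(\Psi^2)'+c_\kappa\Psi^2+c\,\frac{\la^2}q\|U\|\Psi\le C_\kappa V^2\Psi^2+C_\kappa\Bigl(\frac{\|F\|}{1+\nu\la}+G^*\Bigr)^2 .
\]
So the right-hand side of \eqref{L2} controls $\sup\Psi^2$, $\int\Psi^2$ and $\int(\la^2/q)\|U\|\Psi$. Since $\Psi\gtrsim\|\Theta\|+(p/q)\|U\|$, this settles the terms in $\Theta$. It also settles those in $U$ if $\la\ge d$, because then $p\ge q/2$ and $\la^2/q\ge d/2$. If $\la<d$, then $q\le2\la$ and $(\la^2/q)\Psi\gtrsim\|w\|$. In that case we integrate the following consequence of \eqref{eqU}, and use $(1+\nu\la)^2\le2d$:
\[
(\|U\|^2)'+cd\|U\|^2\le2\|U\|\|w\|+Cd^{-1}\|F\|^2 .\qedhere
\]
\end{proof}

\subsection{Convergence to the Newtonian flow}\label{secC}

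We choose $\theta\in[0,\frac12]$ such that $s>N/2+1-2\theta$ and
\[
\beta:=\sqrt\ep+\ep^{1-\theta}\nu^{-\theta}\longrightarrow0\quad\text{uniformly in }\omega\in I_\ep\setminus\{1\}.
\]
One takes $\theta=0$ in case (i), $\theta$ slightly below $1/(k+1)$ in case (ii), and $\theta=\frac12$ in case (iii). Let $\Gamma_\ep$ be the multiplier with symbol $\min(|\xi|^2,\ep^{-1}+\nu|\xi|^2)^{1/2}$. This symbol lies between $\sqrt\nu|\xi|$ and $|\xi|$. Set
\[
X(t)=\|u\|_{L^\infty_tH^s}+\sqrt\ep\|\tau\|_{L^\infty_tH^s}+\|\Gamma_\ep u\|_{L^2_tH^s}+\|\tau\|_{L^2_tH^s},
\]
and $M=\|v\|_{L^\infty_TH^s}+3\|\nabla v\|_{L^2_TH^s}+1$. Consider a time $t<T^*$ with $t\le T$ and $X(t)\le M$. Below, constants may depend on $M$. We denote by $o(1)$ a quantity which tends to $0$ with $\ep$, uniformly in $t$ and $\omega$.

We write $\phi^\ell$ for the low frequencies of $\phi$, defined as $S_0\phi$ in the rescaled variables, and $\phi^h=\phi-\phi^\ell$. In the original variables the cut is at $|\xi|\simeq\ep^{-1/2}$.

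\medskip\noindent\emph{Step 1: high frequencies, in the rescaled variables.}
Let $\|\phi\|_\cH=\ep^{-1/2}\|\phi(\cdot/\sqrt\ep)\|_{H^s}$ and $\Gamma=\Gamma_1$. Then $X$ is the sum of the norms of $u,\tau$ in $L^\infty\cH$ and of $\Gamma u,\tau$ in $L^2\cH$. Moreover $\|\phi\|_\cH^2\simeq\sum_j\alpha_j^2\|\Delta_j\phi\|^2$, with a weight which is admissible uniformly in $\ep$. The embeddings of $H^s$ become
\[
\|\phi\|_{B^{N/2}}\lesssim\sqrt\ep\,\|\phi\|_\cH,\qquad\|\phi\|_{B^{N/2+1-2\theta}}\lesssim\ep^{1-\theta}\|\phi\|_\cH .
\]
For $\la=2^j$ we have $\la^{2\theta}\le\nu^{-\theta}d^{1/2}$. It follows that
\[
\|\tau\|_{B^{N/2}}\lesssim\beta\|\tau\|_\cH,\qquad
\|\nabla\sigma_j\|_\infty\lesssim\beta\min(\la,d^{1/2}),
\]
\[
\|u\|_{B^{N/2+1}}\lesssim\|\Gamma u^\ell\|_{B^{N/2}}+\nu^{-\theta}\|\Gamma u^h\|_{B^{N/2+1-2\theta}}\lesssim\beta\|\Gamma u\|_\cH .
\]
Hence, for small $\ep$, condition (H) holds for every $j$ with $A=1$ and with $\frac12$ as lower bound for $m$. By \eqref{sj} we may take $V=C(\|u\|_{B^{N/2+1}}+\|\tau\|_{B^{N/2}})$, and then $\int V^2\lesssim\beta^2$. Lemma \ref{para} yields
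\[
\sum_j\alpha_j^2\int\bigl(\|F_j-\Delta_jf\|+G_j^*\bigr)^2\lesssim\int\Bigl(V^2\|(u,\tau)\|_\cH^2+\beta^2\|\Gamma u\|_\cH^2\Bigr)\lesssim\beta^2 .
\]

Fix $\kappa\in(0,\frac14)$. We claim that
\[
\sum_{2^j\ge\kappa}\alpha_j^2\Bigl(\|\Delta_j(u,\tau)(0)\|^2+\int\frac{\|\Delta_jf\|^2}{(1+\nu2^j)^2}\Bigr)=o(1).
\]
Indeed, in the original variables only frequencies $|\xi|\ge\kappa/(2\sqrt\ep)$ occur. The first part is bounded by the squared $H^s$ norm of this tail of $(u_0,\sqrt\ep\tau_0)$. The second is at most $C\ep\|f\|^2_{L^2_TH^s}$ in cases (i) and (ii). In case (iii) it is at most $C\delta^{-2}$ times the squared $L^2_TH^{s-1}$ norm of the tail of $f$.

Summing \eqref{L2}, we obtain for each fixed $\kappa$
\begin{equation}\label{tail}
\sum_{2^j\ge\kappa}\Bigl(\|\Delta_j(u,\tau)\|_{L^\infty\cH}^2+\|\Delta_j(\Gamma u,\tau)\|_{L^2\cH}^2\Bigr)=o(1).
\end{equation}
In particular, the norm of $\nabla\tau^\ell$ in $L^\infty\cH\cap L^2\cH$ is at most $C\kappa+o(1)$ for every $\kappa$. It is therefore $o(1)$. In the original variables we have shown that
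\begin{equation}\label{small}
\|(u^h,\sqrt\ep\,\tau^h,\ep\nabla\tau^\ell)\|_{L^\infty_tH^s}+\|(\Gamma_\ep u^h,\tau^h,\ep\nabla^2\tau^\ell)\|_{L^2_tH^s}=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: low frequencies, in the original variables.}
Set
\[
W=u^\ell+\ep\PP\dv\tau^\ell,\qquad y=W-v,\qquad\cN=\bigl(u\cdot\nabla\tau+g(\nabla u,\tau)\bigr)^\ell .
\]
From \eqref{O} and \eqref{NS} we get
\begin{gather}
\ep\partial_t\tau^\ell+\tau^\ell=2\omega\DD[u^\ell]-\ep\cN,\label{eqt}\\
\partial_tW=\Delta u^\ell+f^\ell-\PP\dv\bigl((u\otimes u)^\ell+\ep\cN\bigr),\label{eqW}\\
\partial_ty-\Delta y+\PP(W\cdot\nabla y+y\cdot\nabla v)=\PP\dv\Xi-f^h,\label{eqy}
\end{gather}
where
\begin{equation}\label{Xi}
\Xi=(W\otimes W-u^\ell\otimes u^\ell)+(u^\ell\otimes u^\ell)^h-(u\otimes u-u^\ell\otimes u^\ell)^\ell-\ep\Delta\tau^\ell-\ep\cN .
\end{equation}
The bound $X(t)\le M$ shows that $u,W$ are bounded in $L^\infty_tH^s$, and $\nabla u^\ell,\nabla W$ in $L^2_tH^s$. It also shows that $u^h$ and $W-u^\ell$ are $O(\sqrt\ep)$ in $L^2_tH^s$. By Bernstein's inequality and the product laws in $H^s\times H^s$ and $H^s\times H^{s-1}$,
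\[
\|(u^\ell\otimes u^\ell)^h\|_{H^s}\lesssim\sqrt\ep\,\|u\|_{H^s}\|\nabla u^\ell\|_{H^s},\qquad
\ep\|\cN\|_{H^s}\lesssim\sqrt\ep\,\|u\|_{H^s}\|\tau\|_{H^s}.
\]
With \eqref{small}, we conclude that $\Xi$ and $\ep\cN$ are $o(1)$ in $L^2_tH^s$. Also $\|y(0)\|_{H^s}+\|f^h\|_{L^2_TH^{s-1}}=o(1)$.

We take the $H^s$ scalar product of \eqref{eqy} with $y$. For the nonlinear terms we use the inequality
\[
|\langle W\cdot\nabla y+y\cdot\nabla v,y\rangle_{H^s}|\lesssim(\|\nabla W\|_{H^s}+\|\nabla v\|_{H^s})\|y\|_{H^s}\|\nabla y\|_{H^s},
\]
which is proved in \cite[Section 2.1]{MT} for divergence-free fields. Since $f^h$ has no low frequencies, the right-hand side of \eqref{eqy} contributes at most $C(\|\Xi\|_{H^s}+\|f^h\|_{H^{s-1}})\|\nabla y\|_{H^s}$. Gronwall's lemma gives $\|y\|_{L^\infty_tH^s}+\|\nabla y\|_{L^2_tH^s}=o(1)$. By \eqref{small},
\begin{equation}\label{cu}
\|u-v\|_{L^\infty_tH^s}+\|\nabla(u^\ell-v)\|_{L^2_tH^s}+\|\Gamma_\ep(u-v)\|_{L^2_tH^s}=o(1).
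\end{equation}

Let $k_\ep(t)=\ep^{-1}e^{-t/\ep}\mathbf 1_{t>0}$. By \eqref{eqt} and \eqref{cu},
\[
\tau^\ell=e^{-t/\ep}\tau_0^\ell+k_\ep*(2\omega\DD[v]+\zeta),\qquad\|\zeta\|_{L^2_tH^s}=o(1).
\]
Convolution with $k_\ep$ is a contraction of $L^2_TH^s$ and tends strongly to the identity. Convolution with $\sqrt\ep k_\ep$ is uniformly bounded from $L^2_TH^s$ to $L^\infty_TH^s$. It tends strongly to $0$, by density of bounded functions. Using \eqref{small} for $\tau^h$, we find
\begin{equation}\label{ct}
\|\tau-2\omega\DD[v]\|_{L^2_tH^s}+\sqrt\ep\,\|\tau\|_{L^\infty_tH^s}=o(1).
\end{equation}

By \eqref{cu} and \eqref{ct}, $X(t)\le M-1+o(1)$. The function $X$ is continuous, and $X(0)<M$ for small $\ep$. So for small $\ep$ the bound $X(t)\le M$ holds for all $t<T^*$ with $t\le T$. Theorem \ref{CMH} shows that the solution exists up to time $T$, and \eqref{convH} follows for $\omega<1$.

\subsection{The Maxwell case}\label{secM}

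We fix $\ep$ and work in the rescaled variables, on bounded time intervals. The arguments are written so as to apply to Theorem \ref{thB} as well.

\medskip\noindent\emph{Existence.}
Let $(u^\nu,\tau^\nu)$ be the solutions obtained for $\nu>0$ with the given data. Uniformly in $\nu$, the functions $u^\nu$ are bounded in $L^\infty L^N$, $\nabla u^\nu$ in $L^2L^2$, and $\tau^\nu$ in $L^\infty B^{N/2}$. We write $\tau\,\partial u=\partial(\tau u)-u\,\partial\tau$ in $g$. The equations and Bernstein's inequality then give
\[
\|(\partial_t+1)S_j\tau^\nu\|_\infty\le C4^j,\qquad\|\partial_tS_ju^\nu\|_\infty\le C_j+\|S_jf\|_\infty .
\]
Moreover $(1-S_j)(u^\nu,\tau^\nu)=O(2^{-j})$ in $L^2L^2$ for $j\ge0$.

By Ascoli's theorem, along a sequence $\nu\to0$ every $S_j(u^\nu,\tau^\nu)$ converges locally uniformly. Hence $(u^\nu,\tau^\nu)$ converges in $L^2_{\rm loc}$, while $\nabla u^\nu$ converges weakly in $L^2L^2$. The limit $(u,\tau)$ solves \eqref{O} with $\omega=1$, and $S_j(u,\tau)\to0$ uniformly as $j\to-\infty$.

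All our estimates pass to the limit by Fatou's lemma, and the lower bound on $m(\tau)$ is preserved. Each dyadic block is continuous in time with values in $L^2$, and in the Sobolev setting so is $S_0(u,\tau)$. In \eqref{tail} the supremum in time is taken before summation. Hence $(u,\tau)\in C_TH^s$.

\medskip\noindent\emph{Uniqueness.}
Let $(u^i,\tau^i)$, $i=1,2$, be two solutions with $\omega=1$ and the same data, such that
\[
u^i\in L^\infty(L^N\cap B^{N/2+1}),\qquad\nabla u^i\in L^\infty L^2,\qquad\tau^i\in L^\infty(B^{N/2}\cap B^{N/2+1}).
\]
This class contains those of both theorems. We take for $(u^1,\tau^1)$ the solution just constructed, so that $\inf m(\tau^1)>0$.

Both solutions are bounded in $W^{1,\infty}$, and $u^i,\nabla\tau^i$ are bounded in $L^4$. Thus $(\partial_t+1)\tau^i$ and $u^i\cdot\nabla u^i$ belong to $L^\infty L^2$. It follows that $\Theta=\tau^1-\tau^2$, and then $U=u^1-u^2$, belong to $L^\infty(L^2\cap B^{N/2+1})\subset L^\infty H^2$. With $b=u^1$ and $\sigma=\tau^1$,
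\[
\cD U=\PP\dv\Theta-\PP(U\cdot\nabla u^2),\qquad
(\partial_b+1)\Theta=\cB_\sigma\nabla U-U\cdot\nabla\tau^2-g(\nabla u^2,\Theta).
\]
Define $\eta$ by \eqref{eta}, and put $r=\Theta-\cB_\sigma\nabla\eta$ and $n=\|U\|+\|\nabla\eta\|+\|r\|$. Since $\partial_b\sigma$ is bounded, \eqref{eta2} gives $\|\partial_b\nabla\eta-\nabla U\|+\|\partial_br\|\lesssim n$. As $b$ is Lipschitz, the $L^2$ transport identities apply. Using Lemma \ref{alg}, we obtain
\begin{align*}
(\|U\|^2)'&=-2\langle\cA_\sigma\nabla\eta+r,\nabla U\rangle+O(n^2),\\
\langle\cA_\sigma\nabla\eta+2r,\nabla\eta\rangle'&=2\langle\cA_\sigma\nabla\eta+r,\nabla U\rangle+O(n^2),
\end{align*}
and $(\|r\|^2)'=O(n^2)$. For $C_1$ large, $Q=\|U\|^2+\langle\cA_\sigma\nabla\eta+2r,\nabla\eta\rangle+C_1\|r\|^2$ is equivalent to $n^2$. It satisfies $Q'\lesssim Q$ and $Q(0)=0$. So $U=0$ and $\Theta=0$, and Theorem \ref{thH} is proved.

\section{Proof of Theorem \ref{thB} and Corollary \ref{corB}}

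We use the local theory of \cite{CM} in critical spaces, see also \cite[Theorem 3.1]{MT}.

\begin{theorem}\label{CMB}
Let $0<\omega<1$, $u_0\in B^{N/2-1}$, $\tau_0\in B^{N/2}$ and $f\in L^1_{\rm loc}B^{N/2-1}$. Then \eqref{O} has a unique maximal solution with $u\in C([0,T^*);B^{N/2-1})\cap L^1_{\rm loc}([0,T^*);B^{N/2+1})$ and $\tau\in C([0,T^*);B^{N/2})$.
\end{theorem}

Up to absolute constants, all the quantities in Theorem \ref{thB} are invariant under \eqref{scal}. So we take $\ep=1$. We assume $\cR\le1$ and, at first, $\nu>0$. Constants depend only on $M$ and $\delta$.

\subsection{Estimate on $u$ and $\tau$}

Let $d_j,p_j,q_j,E_j,I_j$ be the quantities of Section 2 for $\la=2^j$. Set
\[
X(t)=\sum_j2^{j(N/2-1)}\Bigl(\sup_{[0,t]}E_j+\int_0^tI_j\Bigr),\quad
Y(t)=\sum_j2^{j(N/2-1)}\min(1,4^j)\Bigl(\sup_{[0,t]}E_j+\int_0^tI_j\Bigr).
\]
For fixed $\nu>0$, the sequences $p_j$ and $2^{-j}q_j$ are bounded. Hence $X$ and $Y$ are finite and continuous on $[0,T^*)$, by the usual heat and transport estimates.

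Let $X_0,Y_0$ be the same sums with the bracket replaced by $E_j(0)+p_j\|\Delta_jf\|_{L^1_TL^2}$. Since $\min(1,4^j)p_j\simeq4^j/d_j$, we have $Y_0\lesssim\cR$ and $X_0\lesssim M+\cR$.

\begin{lemma}\label{boot}
There is $y_0=y_0(M,\delta)\in(0,1]$ with the following property. If $t<T^*$, $t\le T$ and
\begin{equation}\label{hyp}
\|u\|_{L^1_tB^{N/2+1}}\le M+1,\qquad Y(t)\le y_0,
\end{equation}
then $X(t)\lesssim1$ and $Y(t)\lesssim\cR$.
\end{lemma}

\begin{proof}
We use the second equation of \eqref{lin}, estimate \eqref{Gj} and $\|\nabla\sigma_j\|_\infty\lesssim2^j\|\tau\|_\infty$. They give
\[
\|\tau\|_{B^{N/2}}'+\|\tau\|_{B^{N/2}}\lesssim\|u\|_{B^{N/2+1}}(1+\|\tau\|_{B^{N/2}}).
\]
So $\tau$ is bounded in $L^\infty_tB^{N/2}\cap L^1_tB^{N/2}$ in terms of $M$. By \eqref{sj} we may take $V=C(\|u\|_{B^{N/2+1}}+\|\tau\|_{B^{N/2}})$, and then $\int_0^tV\lesssim1$.

Let $j\ge0$. For $0\le k\le j$ we have $4^k/q_k\le\min(2^j,d_j)$. For $k<0$ we use the Cauchy--Schwarz inequality. This gives
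\begin{equation}\label{grad}
\|\nabla\sigma_j\|_\infty\lesssim\sum_{k\le j}2^{k(N/2+1)}\|\Delta_k\tau\|
\lesssim\bigl(\|\tau\|_{B^{N/2}}Y\bigr)^{1/2}+Y\min(2^j,d_j)\lesssim\sqrt{y_0}\,\min(2^j,d_j).
\end{equation}

If $\nu\ge\delta$ or $j\le0$, condition (P) holds. Otherwise $m(\tau_0)\ge\delta$ by \eqref{alt}. Let $\varphi_{t_1}$ be the flow of $u$ at a time $t_1\le t$. Integrating along trajectories, we get
\begin{align*}
\|\tau(t_1)\circ\varphi_{t_1}-e^{-t_1}\tau_0\|_\infty&\lesssim\int_0^{t_1}e^{-(t_1-t_2)}\|\nabla u(t_2)\|_\infty\,dt_2\\
&\lesssim\|u^\ell\|_{L^\infty_tB^{N/2+1}}+\|u^h\|_{L^1_tB^{N/2+1}}\lesssim y_0 .
\end{align*}
Also $\|\tau-\sigma_j\|_\infty\lesssim y_0$ for $j\ge0$. By concavity, $m(e^{-t_1}\tau_0)\ge\delta$. For small $y_0$ we thus have $m(\tau)\ge\delta/2$, and (H) holds for $j\ge0$ with $\delta/2$ in place of $\delta$. So \eqref{L1} applies to every block.

By \eqref{grad}, $q_j\|\nabla\sigma_j\|_\infty\lesssim\sqrt{y_0}\,4^j$ for $j\ge0$. For $j<0$ we have $q_j\|\nabla\sigma_j\|_\infty\lesssim V$. The weights defining $X$ and $Y$ are admissible, and remain so after multiplication by $p_j$ or $q_j$. We sum \eqref{L1} and use Lemma \ref{para}. For $Z=X$ and $Z=Y$, and all $t_1\le t$, we obtain
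\[
Z(t_1)\le C\Bigl(Z_0+\int_0^{t_1}VZ+\sqrt{y_0}\,Z(t_1)\Bigr),
\]
where $C$ does not depend on $y_0$. We choose $y_0$ so that $C\sqrt{y_0}\le\frac12$, and apply Gronwall's lemma.
\end{proof}

\subsection{Convergence to the Newtonian flow}

Assume \eqref{hyp}, and write $|\phi|_{r,k}=\|\phi\|_{L^r_tB^{N/2+k}}$. By Lemma \ref{boot} and interpolation we have, for $r=1,2,\infty$,
\begin{equation}\label{list}
\begin{gathered}
|u|_{r,2/r-1}+|\tau|_{r,0}\lesssim1,\qquad|u^\ell|_{\infty,0}+|\tau^\ell|_{r,1}\lesssim\cR^{1/2},\\
|u^h|_{r,2/r-1}+|\tau^h|_{r,0}+|u^\ell|_{r,2/r+1}+|\tau^\ell|_{r,2}\lesssim\cR .
\end{gathered}
\end{equation}
We keep the notations $W,y,\cN,\Xi$ of Section \ref{secC}, with $\ep=1$. The definition of $\cR$ gives
\[
\|y(0)\|_{B^{N/2-1}}+|f^h|_{1,-1}+|f^\ell|_{1,1}\lesssim\cR .
\]

Write $u\cdot\nabla\tau=\dv(u\otimes\tau^h)+u^\ell\cdot\nabla\tau^\ell+u^h\cdot\nabla\tau^\ell$, and split $u=u^\ell+u^h$ in $g$. Derivatives are bounded operators on low frequencies, so
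\[
|\cN|_{1,0}\lesssim|u|_{2,0}|\tau^h|_{2,0}+|u^\ell|_{\infty,0}|\tau^\ell|_{1,1}+|u^h|_{2,0}|\tau|_{2,0}
+|u^\ell|_{\infty,1}|\tau|_{1,0}+|u^h|_{1,1}|\tau|_{\infty,0}\lesssim\cR .
\]
In the same way,
\begin{align*}
|W\otimes W-u^\ell\otimes u^\ell|_{1,0}&\lesssim|\tau^\ell|_{1,1}\bigl(|u^\ell|_{\infty,0}+|\tau^\ell|_{\infty,1}\bigr)\lesssim\cR,\\
|(u^\ell\otimes u^\ell)^h|_{1,0}\lesssim|u^\ell\otimes u^\ell|_{1,2}&\lesssim|u^\ell|_{2,0}|u^\ell|_{2,2}\lesssim\cR,\\
|u\otimes u-u^\ell\otimes u^\ell|_{1,0}&\lesssim|u|_{2,0}|u^h|_{2,0}\lesssim\cR .
\end{align*}
The last two lines also give $|(u\otimes u)^\ell|_{1,2}\lesssim\cR$. From \eqref{Xi} and \eqref{eqW} we conclude that
\begin{equation}\label{rem}
|\Xi|_{1,0}+|\partial_tW|_{1,1}\lesssim\cR .
\end{equation}

We apply to \eqref{eqy} the heat estimate
\[
|y|_{\infty,-1}+|y|_{1,1}\lesssim\|y(0)\|_{B^{N/2-1}}+|(\partial_t-\Delta)y|_{1,-1},
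\]
see \cite{BCD}. Written in divergence form, the nonlinear terms satisfy
\[
\|W\cdot\nabla y+y\cdot\nabla v\|_{B^{N/2-1}}\lesssim\bigl(\|W\|_{B^{N/2}}+\|v\|_{B^{N/2}}\bigr)\|y\|_{B^{N/2-1}}^{1/2}\|y\|_{B^{N/2+1}}^{1/2}.
\]
Since $|W|_{2,0}+|v|_{2,0}\lesssim1$, Young's inequality and Gronwall's lemma yield
\begin{equation}\label{yest}
|y|_{\infty,-1}+|y|_{1,1}\lesssim\cR .
\end{equation}

We turn to the stress. By \eqref{eqt}, the tensor $\Upsilon=\tau^\ell-e^{-t}\tau_0^\ell-2\omega\DD[W]$ solves
\[
\partial_t\Upsilon+\Upsilon=-2\omega\DD[\PP\dv\tau^\ell+\partial_tW]-\cN,\qquad\Upsilon(0)=-2\omega\DD[W(0)].
\]
By \eqref{list} and \eqref{rem}, the right-hand side is $O(\cR)$ in $L^1_tB^{N/2}$, and $|W|_{\infty,1}\lesssim\cR$. Therefore $|\Upsilon|_{\infty,0}+|\Upsilon|_{1,0}\lesssim\cR$. With \eqref{list} and \eqref{yest}, this bounds the last two terms of \eqref{err} on $[0,t]$. The first two are then bounded thanks to the identity
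\[
u-v=y+u^h-\PP\dv\tau^\ell .
\]

In particular, $\|u\|_{L^1_tB^{N/2+1}}\le M+C\cR$ and $Y(t)\le C\cR$. If $c_0$ is small, both inequalities in \eqref{hyp} hold strictly at $t=0$ and are strictly improved. By continuity they hold for all $t<T^*$ with $t\le T$.

Suppose that $T^*$ is finite and $T^*\le T$. By \eqref{lin} and Lemma \ref{para}, the time derivative of each $\Delta_j(u,\tau)$ lies in $L^1(0,T^*;L^2)$. So each block has a limit at $T^*$. As $X$ is bounded, $(u,\tau)$ has a limit in $B^{N/2-1}\times B^{N/2}$. Theorem \ref{CMB} then extends the solution, a contradiction. This proves Theorem \ref{thB} for $\omega<1$.

Finally let $\omega=1$. Then $m(\tau_0)\ge\delta$, and $\cR$ does not increase when $\nu=0$ is replaced by $\nu>0$. So the above applies, with the same data, to every $\nu\in(0,1)$. The bound on $X$ gives the uniform bounds needed in Section \ref{secM}, the one on $\nabla u^\nu$ by interpolation. The limit satisfies \eqref{err}, and it satisfies $X\lesssim1$ with the weights $p_j=1+4^j$ and $q_j=2^j+4^j$. This gives the stated regularity and continuity in time. Uniqueness was proved in Section \ref{secM}, and the proof of Theorem \ref{thB} is complete.

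\subsection{Rates of convergence}

We now prove Corollary \ref{corB}, in the original variables. If $\nu\ge\delta$, then
\[
\frac{\ep4^j}{1+\mu4^j}\le\frac1\delta\min(1,\ep4^j),\qquad\frac{\sqrt\ep\,2^j}{1+\mu4^j}\le\frac1{\sqrt\delta}.
\]
Part (a) and the first assertion of (c) follow from dominated convergence and from $\min(1,\ep4^j)\le\ep^{r/2}2^{jr}$. For any $\nu\ge0$, the two sums in $\cR$ are at most
\[
\ep\bigl(\|u_0\|_{B^{N/2+1}}+\|f\|_{L^1_TB^{N/2+1}}\bigr)+2\sqrt\ep\,\|\ep\tau_0\|_{B^{N/2+1}} .
\]
Moreover $m(\ep\Sigma)\to1$ uniformly in $x$. This gives the upper bounds in (b) and (c).

It remains to prove \eqref{low}. Fix $j$, and let $\cN_0=u\cdot\nabla\tau+g(\nabla u,\tau)$. This is a combination of terms $\partial(\tau u)$, with $\tau u\in B^{N/2-1}$, and $u\,\partial\tau\in L^{N/2}$. Hence
\[
\|\Delta_j\cN_0\|\le C_j\|u\|_{B^{N/2-1}}\|\tau\|_{B^{N/2}} .
\]
By \eqref{err}, we have $\ep\Delta_j\cN_0\to0$ and $\Delta_ju\to\Delta_ju_0$ in $L^2$, uniformly on $[0,\ep]$. Duhamel's formula for $\tau$, at time $t=\ep$, then gives
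\[
\Delta_j\tau(\ep)\longrightarrow2\omega(1-e^{-1})\Delta_j\DD[u_0].
\]
On the other hand,
\[
\partial_t(u+\ep\PP\dv\tau-v)=\Delta(u-v)-\PP\dv(u\otimes u-v\otimes v+\ep\cN_0).
\]
Since $u\otimes u-v\otimes v\to0$ in $L^\infty_TL^{N/2}$, the $j$-th block of the right-hand side tends to $0$ in $L^2$, uniformly on $[0,\ep]$. Integrating over this interval, we obtain
\[
\ep^{-1}\Delta_j(u-v)(\ep)\longrightarrow-\omega(1-e^{-1})\Delta_j\Delta u_0\quad\text{in }L^2 .
\]
Fatou's lemma in $j$ gives \eqref{low}.

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bo} S. Boyaval, Viscoelastic flows of Maxwell fluids with conservation laws, \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021).
\bibitem{BNP} Y. Brenier, R. Natalini and M. Puel, On a relaxation approximation of the incompressible Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} 132 (2004).
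\bibitem{BP} D. Bresch and C. Prange, Newtonian limit for weakly viscoelastic fluid flows, \emph{SIAM J. Math. Anal.} 46 (2014), 1116--1159.
\bibitem{CM} J.-Y. Chemin and N. Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, \emph{SIAM J. Math. Anal.} 33 (2001), 84--112.
\bibitem{CD} T. Crin-Barat and R. Danchin, Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit, \emph{Math. Ann.} 386 (2023).
\bibitem{Da} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000).
\bibitem{GH} R. Guan and Y. Hu, Global well-posedness and Newtonian limit of the compressible upper-convected Maxwell model in analytic spaces, arXiv:2610.30943.
\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
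\bibitem{JRS} D. D. Joseph, M. Renardy and J.-C. Saut, Hyperbolicity and change of type in the flow of viscoelastic fluids, \emph{Arch. Ration. Mech. Anal.} 87 (1985).
\bibitem{MT} L. Molinet and R. Talhouk, Newtonian limit for weakly viscoelastic fluid flows of Oldroyd type, \emph{SIAM J. Math. Anal.} 39 (2008); arXiv:0803.0228.
\bibitem{PR} M. Paicu and G. Raugel, Une perturbation hyperbolique des \'equations de Navier--Stokes, \emph{ESAIM Proc.} 21 (2007).
\bibitem{RHN} M. Renardy, W. J. Hrusa and J. A. Nohel, \emph{Mathematical Problems in Viscoelasticity}, Longman, 1987.
\bibitem{Sch} A. Sch\"owe, Global strong solution for large data to the hyperbolic Navier--Stokes equation, arXiv:1409.7797.
\bibitem{Yo} W.-A. Yong, Newtonian limit of Maxwell fluid flows, \emph{Arch. Ration. Mech. Anal.} 214 (2014).
\bibitem{Zi} R. Zi, Vanishing viscosity limit of the 3D incompressible Oldroyd-B model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021).
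\bibitem{ZFZ} R. Zi, D. Fang and T. Zhang, Global solution to the incompressible Oldroyd-B model in the critical $L^p$ framework: the case of the non-small coupling parameter, \emph{Arch. Ration. Mech. Anal.} 213 (2014).
\end{thebibliography}

\end{document}
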